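\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\title{Small cancellation over projection complexes and applications
to automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bA}{{\bf A}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}

\begin{document}
\maketitle

\begin{abstract}
We prove a small cancellation theorem for groups that carry
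projections satisfying the axioms of Bestvina, Bromberg and Fujiwara.
It allows infinitely many relators and its constants do not depend on
the group. As an application, we show that every finitely generated
acylindrically hyperbolic group has an acylindrically hyperbolic
quotient whose automorphism group is not acylindrically hyperbolic.
This answers a question of Genevois. These quotients have no nonzero
homogeneous quasi-morphisms that are invariant under all
automorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a way of pushing projections from a group
to a quotient. The model to keep in mind is the free group
$\langle a,b\rangle$. Each coset of $\langle a\rangle$ or
$\langle b\rangle$ spans a line in the Cayley tree, and every group
element has a nearest point on each of these lines. We will forget the
tree and remember only the nearest points.

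In general, let $V$ be a group and $(E_i)_{i\in I}$ a family of
infinite cyclic subgroups. Give $E_i$ the length function in which the
$m$th power of a generator has length $\lambda_i|m|$, for some
$\lambda_i>0$. The elements of $\bY=\bigsqcup_i V/E_i$ are then metric
spaces, which we call {\it lines}. Suppose we have maps
$\pi_Y:V\to Y$ for $Y\in\bY$, with $\pi_{gY}(gx)=g\pi_Y(x)$. For
points or subsets $A,B$ of $V$ write
$d_Y(A,B)=\diam(\pi_Y(A)\cup\pi_Y(B))$. We call this a {\it projection
structure with constant $\theta$} if the following hold.
\begin{enumerate}
\item[(P0)] If $Z\neq Y$ are lines then $\diam\pi_Y(Z)\le\theta$. If
  $y\in Y$ then $\pi_Y(y)$ is within $\theta$ of $y$.
\item[(P1)] If $Z\ne Y$ are lines and $x\in V$ then
  $\min\{d_Y(x,Z),d_Z(x,Y)\}\le\theta$.
\item[(P2)] If $x,z\in V$ then $d_Y(x,z)>\theta$ for only finitely
  many lines $Y$.
\end{enumerate}
We set $\|x\|=\sup_Y d_Y(1,x)$. This is finite by (P2), symmetric and
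subadditive.

These are the axioms of Bestvina, Bromberg and Fujiwara \cite{BBF},
with the group elements included as points. Their discovery was that
the projections alone produce an action on a quasi-tree, whose
geometry is controlled by $\theta$ and by nothing else. Now $\theta$
can be made equal to $1$ by shrinking the lines, and shrinking further
makes $\|x\|\le1$ for any finite set of elements $x$. So the
construction forgets how badly hyperbolic the group was. We use this
to do small cancellation with universal constants.

\medskip\noindent
{\bf Theorem A.} {\it There are constants $k_0$ and $L_0$ with the
following property. Let $V$ have a projection structure with constant
$1$. Let $\cR$ be a family of words
$$r=x\,s_1s_2\cdots s_k,\qquad x\in V,\quad \|x\|\le2,\quad
k=k(r)\ge k_0,$$
where each {\em letter} $s_j$ belongs to a specified subgroup
$E_{i(j)}$. Assume that
\begin{enumerate}
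\item[(S1)] in each word $i(j)\ne i(j+1)$, with $j$ taken modulo $k$;
\item[(S2)] every letter has length at least $L_0$, and any two
  different occurrences in $\cR$ of letters from the same $E_i$ have
  lengths differing by at least $L_0$.
\end{enumerate}
Let $J\subset I$, and suppose that the letters from the subgroups
$E_i$, $i\in J$, have length at most some $M<\infty$. Then these
subgroups embed in $V/\langle\!\langle\cR\rangle\!\rangle$, and the
quotient has a projection structure for their images.}
\medskip

Both $I$ and $\cR$ may be infinite.

A group is {\it acylindrically hyperbolic} if it has a non-elementary
acylindrical action on a hyperbolic space. Equivalently, it is not
virtually cyclic and it acts on a hyperbolic space with a loxodromic
WPD element \cite[Theorem 1.2]{Os2}. Genevois \cite{Ge} asked whether
the automorphism group of a finitely generated acylindrically
hyperbolic group is always acylindrically hyperbolic. Our main
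application is that the answer is no.

\medskip\noindent
{\bf Theorem B.} {\it Every finitely generated acylindrically
hyperbolic group has an acylindrically hyperbolic quotient $G$ such
that $\Aut(G)$ is not acylindrically hyperbolic.}
\medskip

\noindent
{\bf Guide to the reader:} Section 2 has the background, a sharper
form of Theorem B, and an example that explains the idea. Theorem A is
proved in Sections 3 and 4. The only outside input there is the pair
of facts about projection complexes recalled in Theorem \ref{input}.
The group $G$ is built in Section 5, which can be read knowing only
Theorem A and Section \ref{two}.

\section{Applications of the construction}

\subsection{Automorphism groups}

Genevois \cite{Ge} proved that $\Aut(G)$ is acylindrically hyperbolic
when $G$ is a one-ended hyperbolic group. Genevois and Horbez
\cite{GH} proved the same for all finitely generated groups with
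infinitely many ends, and deduced it for all non-elementary hyperbolic
groups and for many relatively hyperbolic groups. It also holds for
many graph products \cite{Ge2} and, by recent work of Soroko and
Vaskou \cite{SV}, for generalized Higman groups. The free group of
infinite rank shows that some finiteness assumption is needed. As far
as we know, all previous results for finitely generated groups were
positive.

Applying Theorem B to a free group of rank two, or to an infinite
hyperbolic group with Kazhdan's property (T), gives the following.

\begin{cor}
There is a $2$-generated acylindrically hyperbolic group whose
automorphism group is not acylindrically hyperbolic. There is also
such a group with property (T).
\end{cor}

The presentations we use are infinite, so we leave open the following
case.

\begin{question}
Is there a finitely presented example?
\end{question}

\subsection{Invariant quasi-morphisms}

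A function $\varphi:G\to\mathbb R$ is a {\it quasi-morphism} if its
{\it defect} $D=\sup|\varphi(gh)-\varphi(g)-\varphi(h)|$ is finite. It
is {\it homogeneous} if $\varphi(g^n)=n\varphi(g)$ for all $n\in\Z$,
and then it is constant on conjugacy classes. Acylindrically
hyperbolic groups have an infinite dimensional space of homogeneous
quasi-morphisms \cite{BF,HO}.

It is much harder to find ones that are invariant under all
automorphisms. Brandenbursky and Marcinkowski \cite{BM} found them on
the free group of rank two. Fournier-Facio and Wade \cite{FW} found
them on all non-elementary hyperbolic groups and many other groups, by
showing that they exist whenever $\Aut(G)$ is acylindrically
hyperbolic and $\Inn(G)$ is infinite. We use this implication in the
opposite direction.

\medskip\noindent
{\bf Theorem C.} {\it Every finitely generated acylindrically
hyperbolic group has an acylindrically hyperbolic quotient $G$ with an
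action by automorphisms of a direct sum $Q$ of finite cyclic groups,
such that the only $Q$-invariant homogeneous quasi-morphism on $G$ is
zero.}
\medskip

It follows that no subgroup of $\Aut(G)$ containing $\Inn(G)$ and the
image of $Q$ is acylindrically hyperbolic. See Section \ref{end}.

\subsection{Small cancellation and rotating families}

Relators like those in Theorem A were used by Osin \cite{Os1} in
relatively hyperbolic groups and by Hull \cite{Hu} in acylindrically
hyperbolic groups. The closest result is that of Minasyan and Osin
\cite{MO}, who impose infinitely many such relators at once. In those
papers the constants are allowed to depend on the group. We need them
to be universal, and we need infinitely many subgroups $E_i$.

Our proof uses two known techniques. The first is the windmill
argument of Dahmani, Guirardel and Osin \cite{DGO}, which Clay,
Mangahas and Margalit \cite{CMM} adapted to projection complexes. The
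second is the lifting of polygons by bending, due to Dahmani, Hagen
and Sisto \cite{DHS} and to Clay and Mangahas \cite{CM}. The results
of Section 3 are versions of results in \cite{CMM,CM}. We give proofs
because the dependence of the constants is essential.

In Section 5 we force finite generation in the manner of Rips
\cite{Ri}, and we kill quasi-morphisms by a device similar to the one
Muranov \cite{Mu} used to make stable commutator length vanish. What
is new is that a presentation with a large symmetry group can be
analyzed by an asymmetric choice of projections.

\subsection{The tree example}\label{tree}

This example is only for orientation. Let $F$ be free on
$e_1,\dots,e_m$ and let $\tau$ permute the basis cyclically. Put
$g=e_1^m$ and
$$h=g\,\tau(g)\cdots\tau^{m-1}(g)=e_1^me_2^m\cdots e_m^m.$$
A $\tau$-invariant homogeneous quasi-morphism $\varphi$ takes the
value $m^2\varphi(e_1)$ on $h$, up to an error of $mD$. Suppose we
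pass to a quotient in which $h$ is a product of $m$ elements, and
$\varphi$ is bounded on each by a fixed multiple of $D$. Then
$\varphi(e_1)$ is of order at most $D/m$.

Now collapse all edges of the Cayley tree except those labelled $e_1$.
In the new tree $h$ moves the base point a distance of only $m$, and
so does each $\tau^j(h)$. From this point of view all the $\tau^j(h)$
can be cut into $m$ short pieces at no cost. So the same relations
that almost kill invariant quasi-morphisms are harmless for a geometry
that is not invariant.

We will do this for every element $g$. The difficulty is finite
generation. The subgroups that were collapsed above must in the end
generate the whole group, so we cannot collapse them. We shrink their
lines instead, and this is why we need Theorem A.

\subsection{Plan of the paper}

\noindent{\bf Section 3.} We consider a group generated by large
rotations about some vertices of a projection complex, and show that
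triangles lift from the quotient (Corollary \ref{lift}).

\medskip\noindent{\bf Section 4.} Each relator of Theorem A has an
axis. We add the axes to the collection of lines and check that the
axioms still hold (Proposition \ref{enlarge}). The relators become
rotations, and the axioms descend to the quotient because each of them
concerns a triangle.

\medskip\noindent{\bf Section 5.} We build the presentation of $G$ in
stages, using Theorem A once at each stage. We then regroup the
relators and use Theorem A one more time, on infinitely many of them
together, to see that $G$ acts on a quasi-tree.

\section{Rotations in the projection complex}

\subsection{Axioms}

A {\it projection system with constant $\theta>0$} is a collection
$\bZ$ of metric spaces with nonempty subsets $\pi_Y(X)\subset Y$ for
$X\ne Y$, such that the numbers
$d_Y(X,Z)=\diam(\pi_Y(X)\cup\pi_Y(Z))$ satisfy:
\begin{itemize}
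\item $d_Y(X,X)\le\theta$;
\item $\min\{d_Y(X,Z),d_Z(X,Y)\}\le\theta$ for distinct $X,Y,Z$;
\item for all $X,Z$ there are only finitely many $Y$ with
  $d_Y(X,Z)>\theta$.
\end{itemize}
Each $d_Y$ is symmetric and satisfies the triangle inequality. The
system is {\it strong} if in addition
\begin{equation}\label{strong}
d_Y(X,Z)>\theta\quad\Longrightarrow\quad\pi_X(Y)=\pi_X(Z).
\end{equation}
Group actions on a system are assumed to be isometric on the spaces
and to commute with the projections.

\begin{thm}\label{input}
Let a group act on a projection system $\bZ$ with constant $\theta$.
\begin{enumerate}[(i)]
\item {\rm\cite[Theorem 4.1 and Lemma 4.13]{BBFS}} The projections can
  be changed equivariantly so that the system becomes strong. The new
  constant, and the Hausdorff distance between old and new
  projections, are bounded in terms of $\theta$.
\item {\rm\cite[Proposition 3.7 and Lemma 3.18]{BBF}} If $K$ is large
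  enough in terms of $\theta$, there is an invariant connected graph
  $\cP_K(\bZ)$ with vertex set $\bZ$, the {\em projection complex},
  and a constant $K'\ge\theta$ depending only on $\theta$ and $K$,
  with the following properties. If $X\ne Z$ and $d_Y(X,Z)\le K$ for
  all $Y$, then $X$ and $Z$ are adjacent. If $d_Y(X,Z)>K'$, then every
  geodesic from $X$ to $Z$ passes through $Y$.
\end{enumerate}
\end{thm}

For the rest of this section $\bZ$ is strong with constant $\theta$.

\subsection{Chains}

Let $(Y_j)$ be a finite or bi-infinite sequence in $\bZ$ with
consecutive terms distinct. The {\it angle} at $Y_j$ is
$d_{Y_j}(Y_{j-1},Y_{j+1})$. The sequence is a {\it chain} if all its
angles are greater than $2\theta$.

\begin{lemma}\label{chain}
Let $(Y_j)$ be a chain.
\begin{enumerate}[(i)]
\item Its terms are distinct, and $\pi_{Y_j}(Y_l)$ equals
  $\pi_{Y_j}(Y_{j+1})$ for $l>j$ and $\pi_{Y_j}(Y_{j-1})$ for $l<j$.
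\item If $Y$ is not a term and $h<i$, then
  $d_Y(Y_h,Y_i)=d_Y(Y_l,Y_{l+1})$ for some $l$.
\item Suppose the chain is bi-infinite. Put $p(Y_j)=j$. For $X$ not a
  term, there is a largest $j$ with $d_{Y_j}(X,Y_{j-1})>\theta$, and we
  put $p(X)=j$. For every $X\in\bZ$,
  $$\pi_{Y_l}(X)=\pi_{Y_l}(Y_{l+1})\ \text{ if }l<p(X),\qquad
  d_{Y_l}(X,Y_{l-1})\le\theta\ \text{ if }l>p(X).$$
\end{enumerate}
\end{lemma}

We call $p(X)$ the {\it position} of $X$ on the chain.

\begin{proof}
(i). Let $l>j+1$. By induction on $l-j$, the number
$d_{Y_{j+1}}(Y_j,Y_l)$ is the angle at $Y_{j+1}$. Hence $Y_l\ne Y_j$,
and \eqref{strong} gives the claim. The case $l<j$ is symmetric.

(ii). For $h<l<i$ we have $d_{Y_l}(Y_h,Y_i)>2\theta$, so one of
$d_{Y_l}(Y,Y_h)$ and $d_{Y_l}(Y,Y_i)$ exceeds $\theta$. By
\eqref{strong}, $\pi_Y(Y_l)$ equals $\pi_Y(Y_h)$ or $\pi_Y(Y_i)$.
Choose $l$ where the first value changes to the second, or any $l$
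with $h\le l<i$ if the two values agree.

(iii). For terms this follows from (i). Otherwise, if
$d_{Y_j}(X,Y_{j-1})>\theta$ then $\pi_{Y_{j-1}}(X)=\pi_{Y_{j-1}}(Y_j)$,
so the same inequality holds for $j-1$. It remains to see that the
inequality holds for some $j$ and not for all. If it held for all $j$
then $d_{Y_j}(X,Y_0)>\theta$ for all $j>0$. If it held for none then
$d_{Y_j}(X,Y_0)=d_{Y_j}(X,Y_{j+1})>\theta$ for all $j<0$. Both
contradict finiteness.
\end{proof}

\subsection{Windmills}

Let a group $V$ act on $\bZ$ and let $\bA\subsetneq\bZ$ be an
invariant subset, whose elements we call {\it apices}. Write $R_A$ for
the stabilizer of an apex $A$ and $N$ for the normal subgroup
generated by all the $R_A$. We assume that for some $L\ge27\theta$,
\begin{equation}\label{spin}
d_A(X,rX)\ge L\qquad\text{for all }A\in\bA,\ r\in R_A\setminus\{1\},\
X\ne A.
\end{equation}

For $\bW\subset\bZ$ let $H(\bW)$ be the group generated by the $R_A$
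with $A\in\bW$. Say $\bW$ is {\it closed} if $d_Y(X,Z)\le2\theta$
whenever $X,Z\in\bW$ and $Y\notin\bW$. Define
$$\bW^+=\{Z\mid d_Y(Z,X)\le4\theta\text{ for all }X\in\bW\text{ and }
Y\notin\bW\cup\{Z\}\}$$
and $\bW'=H(\bW^+)\cdot\bW^+$. Note that $H(\bW')=H(\bW^+)$.

\begin{lemma}\label{windmill}
If $\bW$ is nonempty, closed and $H(\bW)$-invariant, then $\bW^+$ and
$\bW'$ are closed.
\end{lemma}

\begin{proof}
Clearly $\bW^+$ contains $\bW$ and is $H(\bW)$-invariant. Let
$Y\notin\bW^+$. There are $Y'\notin\bW\cup\{Y\}$ and $X\in\bW$ with
$d_{Y'}(Y,X)>4\theta$. If some $Z\in\bW^+$ had $d_Y(Z,Y')>\theta$,
then $Z\ne Y'$ and $\pi_{Y'}(Z)=\pi_{Y'}(Y)$. This would give
$d_{Y'}(Z,X)>4\theta$, contrary to $Z\in\bW^+$. So
$d_Y(Z,Y')\le\theta$ for all $Z\in\bW^+$, and $\bW^+$ is closed.

We record two facts. Since $H(\bW)$ preserves $\bW^+\setminus\bW$,
every element of $H(\bW^+)$ can be written
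\begin{equation}\label{form}
r_1\cdots r_t\,h,\qquad h\in H(\bW),\quad
r_j\in R_{A_j}\setminus\{1\},\quad A_j\in\bW^+\setminus\bW.
\end{equation}
Also, if $A\in\bW^+\setminus\bW$ is an apex and
$U,U'\in\bW^+\setminus\{A\}$, then $d_A(U,U')\le8\theta$, so
\begin{equation}\label{angle}
d_A(U,rU')\ge L-8\theta\qquad\text{for }r\in R_A\setminus\{1\}.
\end{equation}

Any two elements of $\bW'$ can be translated by $H(\bW^+)$ to $X$ and
$X'=r_1\cdots r_tZ$, with $X,Z\in\bW^+$ and $r_j$ as in \eqref{form}.
Do this with $t$ minimal. If $t=0$ then both lie in the closed set
$\bW^+$. Otherwise minimality gives $X\ne A_1$, $A_j\ne A_{j+1}$ and
$A_t\ne Z$. Put $Z_j=r_1\cdots r_{j-1}A_j$. By \eqref{angle} the
sequence $X,Z_1,\dots,Z_t,X'$ is a chain. Any two consecutive terms
lie in a common translate of $\bW^+$, which is closed and contained in
$\bW'$. By Lemma \ref{chain}(ii), $d_Y(X,X')\le2\theta$ for
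$Y\notin\bW'$.
\end{proof}

Fix $O\in\bZ\setminus\bA$. Set $\bW_0=\{O\}$ and
$\bW_i=\bW_{i-1}'$. Each $\bW_i$ is closed and $H(\bW_i)$-invariant.

\begin{lemma}
The union of the $\bW_i$ is $\bZ$.
\end{lemma}

\begin{proof}
For $Z\ne O$ let $T(Z)$ be the finite set of $Y$ with
$d_Y(O,Z)>\theta$. Let $Y\in T(Z)$ and $Y'\in T(Y)$. Then
$\pi_Y(Y')=\pi_Y(O)$, so $d_Y(Y',Z)>\theta$. Hence $Y'\neq Z$ and
$\pi_{Y'}(Z)=\pi_{Y'}(Y)$, so $Y'\in T(Z)$. Thus
$T(Y)\subsetneq T(Z)$. By induction on $|T(Z)|$ we may assume that
$T(Z)\subset\bW_i$ for some $i$. Then $d_Y(Z,X)\le\theta+2\theta$ for
$X\in\bW_i$ and $Y\notin\bW_i\cup\{Z\}$, so $Z\in\bW_i^+$.
\end{proof}

In particular $N=\bigcup H(\bW_i)$. For $n\in N\setminus\{1\}$ let
$\kappa(n)$ be the lexicographically least pair $(i,t)$, with
$i,t\ge1$, such that some $N$-conjugate of $n$ has the form
\eqref{form} for $\bW=\bW_{i-1}$. Put $\kappa(1)=(0,0)$.

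\begin{prop}[Shortening]\label{short}
Let $n\in N\setminus\{1\}$ and $X\in\bZ\setminus\bA$. There are an
apex $A$ and $r\in R_A$ such that $d_A(X,nX)\ge L/3$ and
$\kappa(rn)<\kappa(n)$. In particular $N$ acts freely on
$\bZ\setminus\bA$.
\end{prop}

\begin{proof}
Conjugating, we may assume that $n=r_1\cdots r_th$ realizes
$\kappa(n)$. If $t=1$ and $hA_1=A_1$, then $n\in R_{A_1}$ and we take
$A=A_1$, $r=n^{-1}$. In all other cases $A_j\ne A_{j+1}$ and
$A_t\ne hA_1$, since otherwise two of the $r_j$ could be combined,
possibly after conjugating by $r_1^{-1}$.

Put $Z_j=r_1\cdots r_{j-1}A_j$ for $1\le j\le t$, and extend by
$Z_{j+t}=nZ_j$. By \eqref{angle} this is a bi-infinite chain with
angles at least $L-8\theta$. Every term has a rotation that lowers
$\kappa$. Indeed, for $1\le j\le t$ a conjugate of $r_j^{-1}$ lying in
$R_{Z_j}$ deletes $r_j$ from the expression for $n$. For the other
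terms, conjugate by a power of $n$.

Let $j$ be the position of $X$ on the chain, so that $nX$ has position
$j+t$. By Lemma \ref{chain}(iii),
\begin{align*}
d_{Z_j}(X,nX)&=d_{Z_j}(X,Z_{j+1}),\\
d_{Z_{j+t}}(X,nX)&\ge d_{Z_{j+t}}(Z_{j+t-1},nX)-\theta
=d_{Z_j}(Z_{j-1},X)-\theta.
\end{align*}
The two left sides add up to at least $L-9\theta\ge2L/3$. So one of
$Z_j$ and $Z_{j+t}$ serves as $A$.
\end{proof}

\subsection{Lifting triangles}

Let $d$ be the distance in $\cP_K(\bZ)$, and assume also that $L>9K'$.
Call a pair $X,Z\in\bZ\setminus\bA$ {\it minimal} if
$d(X,Z)\le d(X,nZ)$ for all $n\in N$. A {\it side} is a geodesic
joining a minimal pair.

\begin{cor}\label{lift}
\begin{enumerate}[(i)]
\item Let $\gamma$ be a concatenation of three sides, running from $X$
  to $nX$ with $n\in N$. Then there is a closed concatenation of three
  sides whose vertices lie, in order, in the same $N$-orbits as those
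  of $\gamma$. A side of $\gamma$ containing no apex is replaced by an
  $N$-translate of itself.
\item If $Y,X$ and $Y,nX$ are minimal pairs and $X\notin NY$, then
  $d_Y(X,nX)\le4K'$.
\end{enumerate}
\end{cor}

\begin{proof}
(i). If $n\ne1$ take $A$ and $r$ from Proposition \ref{short}. As
$d_A(X,nX)>3K'$, the endpoints of some side have $d_A$-distance
greater than $K'$, and so that side passes through $A$. {\it Bend}
$\gamma$ by applying $r$ to everything after this point. Lengths and
orbits do not change, so the new path still consists of three sides.
It runs from $X$ to $rnX$. Now use induction on $\kappa(n)$.

(ii). Join $X$ to $Y$ and $Y$ to $nX$ by sides, and let $U,U'$ be the
two vertices next to $Y$ on this path. Bend as in (i), except that
when $A$ is on the first side we apply $r^{-1}$ to the part before
$A$. This replaces $n$ by $nr$, which is conjugate to $rn$. The
vertices $U,Y,U'$ never move, and eventually the two ends of the path
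are the same vertex $X'$. There are geodesics missing $Y$ from $X$ to
$U$, from $U$ to $X'$, from $X'$ to $U'$ and from $U'$ to $nX$. Each
contributes at most $K'$.
\end{proof}

\section{Small cancellation quotients}

In Sections 4.1--4.3 we assume the hypotheses of Theorem A, with
$M\ge1$. The letter $C$ stands for a universal constant, which may
change from line to line. We first take $L_0$, and then $k_0$, large
compared to these constants.

\subsection{Axes}

Regard each element of $V$ as a one-point metric space and put
$\bS=V\sqcup\bY$. By (P0)--(P2) this is a projection system with
constant $3$. Using Theorem \ref{input}(i) we make it strong, with a
universal constant $\theta$. This moves projections by at most $C$.

For $r=xs_1\cdots s_k\in\cR$ define lines
$$Y_j=xs_1\cdots s_jE_{i(j)}\quad(1\le j\le k),\qquad Y_{j+k}=rY_j.$$
Consecutive lines are distinct by (S1). They either share a point or
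contain points $g$ and $gx$ respectively. Since $\|x\|\le2$, (P0)
gives
\begin{equation}\label{axis}
d_Y(Y_j,Y_{j+1})\le C\ \text{ for }Y\ne Y_j,Y_{j+1},\qquad
\big|d_{Y_j}(Y_{j-1},Y_{j+1})-|s_j|\big|\le C,
\end{equation}
where letters are indexed modulo $k$. By (S2), $(Y_j)$ is a chain.

Let $\bA=\bigsqcup_{r\in\cR}V/\langle r\rangle$. To
$A=g\langle r\rangle$ we associate the chain $(gY_j)$, its {\it axis}.
We view $A$ as the metric space of terms of its axis, with distance
$|j-j'|$. The term $gY_j$ carries the {\it label} $(r,j\bmod k)$.
Write $p_A$ for position on the axis of $A$. If $(Y_j)$ now denotes
this axis and $S,S'\in\bS$, then Lemma \ref{chain}(iii) shows that
\begin{equation}\label{between}
p_A(S)<l<p_A(S')\quad\Longrightarrow\quad
\big|d_{Y_l}(S,S')-d_{Y_l}(Y_{l-1},Y_{l+1})\big|\le\theta.
\end{equation}
In particular $d_{Y_l}(S,S')\ge L_0-C$ for such $l$.

\begin{lemma}[Bounded overlap]\label{overlap}
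If $A\ne A'$, the positions on $A$ of any two terms of $A'$ differ by
at most $2$.
\end{lemma}

\begin{proof}
Suppose that $S,S'$ are terms of $A'$ and $p_A(S)<l<l+1<p_A(S')$. By
\eqref{between} the pair $S,S'$ has a large projection to both $Y_l$
and $Y_{l+1}$. By Lemma \ref{chain}(ii) and \eqref{axis}, these two
lines are terms of $A'$. By Lemma \ref{chain}(i) they lie between $S$
and $S'$, and their angles in $A'$ are $d_{Y_l}(S,S')$ and
$d_{Y_{l+1}}(S,S')$. These are within $\theta$ of their angles in $A$.
So by \eqref{axis} and (S2), each of $Y_l,Y_{l+1}$ has the same label
in $A'$ as in $A$.

The two lines are consecutive in $A'$, because the pair $Y_l,Y_{l+1}$
would have a large projection to any term between them, contrary to
\eqref{axis}. Choose $g\in V$ with $gA=A'$ and $gY_l=Y_l$. The two
neighbors of $Y_l$ in $A'$ have different labels, so
$gY_{l+1}=Y_{l+1}$. Then $g$ acts on $Y_l$ as a translation preserving
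the bounded set $\pi_{Y_l}(Y_{l+1})$. Hence $g=1$ and $A=A'$.
\end{proof}

\subsection{Adding the axes to the system}

Let $\bY_J$ be the set of cosets of the $E_i$ with $i\in J$, with
their metrics divided by $M$. Put
$$\bZ=V\sqcup\bY_J\sqcup\bA.$$
Define $\supp X\subset\bS$ to be the set of terms of $X$ if
$X\in\bA$, and $\{X\}$ otherwise. For $A\in\bA$ let $\pi_A(X)$ be the
set of terms of $A$ at the positions $p_A(S)$, $S\in\supp X$. For
$Y\in\bY_J$ let $\pi_Y(X)$ be the union of the $\pi_Y(S)$ over
$S\in\supp X\setminus\{Y\}$. Projections to the one-point spaces are
the only possible ones.

\begin{prop}\label{enlarge}
$\bZ$ is a projection system with a universal constant. Moreover:
\begin{enumerate}[(i)]
\item if $z\in Z\in\bY_J$ then $d_U(z,Z)\le C$ for all
  $U\in\bZ\setminus\{z,Z\}$;
\item if $r\ne1$ stabilizes $A\in\bA$ then $d_A(X,rX)\ge k_0$ for all
  $X\neq A$.
\end{enumerate}
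\end{prop}

\begin{proof}
{\it Bounded projections.} By Lemma \ref{overlap},
$\diam\pi_A(X)\le2$. Let $Y\in\bY_J$. If $Y$ is not a term of $A$ then
$\diam\pi_Y(A)\le C$ by Lemma \ref{chain}(ii) and \eqref{axis}. If it
is a term then $\diam\pi_Y(A)$ is the angle at $Y$. This is at most
$M+C$ in the old metric, hence at most $C$ in the new one.

{\it Inequality on triples.} We must bound
$\min\{d_U(X,U'),d_{U'}(X,U)\}$. This is trivial if $U$ or $U'$ is a
point. If both are lines, choose $S\in\supp X$ different from both and
use the inequality in $\bS$.

So suppose $U=A$ is an apex with axis $(Y_j)$, and that
$d_A(X,U')>6$. Then some index $l$ lies strictly between
$p_A(\supp X)$ and $p_A(\supp U')$. By \eqref{between} and
\eqref{strong}, for all $S\in\supp X$ and $S'\in\supp U'$ the elements
$S,Y_l,S'$ are distinct and
$$\pi_{S'}(S)=\pi_{S'}(Y_l).$$
If $U'$ is a line, this says that $\pi_{U'}(X)\subset\pi_{U'}(A)$. If
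$U'$ is an apex, it shows that $p_{U'}(S)=p_{U'}(Y_l)$, and again
$\pi_{U'}(X)\subset\pi_{U'}(A)$. In both cases $d_{U'}(X,A)\le C$.

{\it Finiteness.} Given $X,X'$, choose $S\in\supp X$ and
$S'\in\supp X'$. The set $T=\{Y\in\bY\mid d_Y(S,S')>\theta\}$ is
finite. A line $Y\in\bY_J$ with $d_Y(X,X')>C$ belongs to
$T\cup\{S,S'\}$. If $d_A(X,X')>8$ then $|p_A(S)-p_A(S')|\ge5$, so by
\eqref{between} four consecutive terms of $A$ belong to $T$. By Lemma
\ref{overlap} these four lines determine $A$.

For lines $U$, (i) is (P0). For an apex $A$ we have $d_A(z,Z)\le1$,
since otherwise \eqref{between} gives a line other than $Z$ to which
the pair $z,Z$ has a large projection. Finally, (ii) holds because $r$
shifts all positions on $A$ by a nonzero multiple of the number of
letters in the relator.
\end{proof}

\subsection{Projections in the quotient}

\begin{proof}[Proof of Theorem A]
Make $\bZ$ strong using Theorem \ref{input}(i). Choose a universal $K$
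for which Theorem \ref{input}(ii) applies and for which $z$ is
adjacent to $Z$ in $\cP_K(\bZ)$ whenever $z\in Z\in\bY_J$. This is
possible by Proposition \ref{enlarge}(i). By Proposition
\ref{enlarge}(ii), inequality \eqref{spin} holds with $L=k_0-C$. So
for a universal $k_0$ all of Section 3 applies, with
$N=\langle\!\langle\cR\rangle\!\rangle$.

Use bars for images modulo $N$. Since $N$ acts freely on
$\bZ\setminus\bA$, each $E_i$ with $i\in J$ embeds in $\bar V=V/N$,
and each $Y\in\bY_J$ maps isometrically onto the coset $\bar Y$. We
work with the metrics divided by $M$. Undoing this at the end only
multiplies the constant by $M$.

Let $\bar X\ne\bar Y$ be a point or a line of $\bar V$. Define
$\Pi_{\bar Y}(\bar X)\subset\bar Y$ to be the union of the images of
$\pi_Y(X)$ over all minimal pairs $Y,X$ lying over $\bar Y,\bar X$.
These sets are equivariant, and by Corollary \ref{lift}(ii) they have
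diameter at most $4K'$. The group $\bar V$ acts freely on pairs
$(\bar Y,\bar x)$ with $\bar x\in\bar V$, so we can choose points
$\pi_{\bar Y}(\bar x)\in\Pi_{\bar Y}(\bar x)$ equivariantly.

Given three distinct points or lines of $\bar V$, Corollary
\ref{lift}(i) provides lifts that are pairwise minimal. For these
lifts the sets $\Pi$ agree with the images of the projections upstairs
up to an error of $4K'$. We use this to check each axiom.

(P0). If $\bar y\in\bar Y$, lift it to $y\in Y$. The pair $Y,y$ is
adjacent and lies in two different orbits, so it is minimal. Hence
$\pi_{\bar Y}(\bar y)$ is within $C$ of $\bar y$. Now let
$\bar z\in\bar Z\ne\bar Y$. Apply Corollary \ref{lift}(i) to
$\bar z,\bar Z,\bar Y$, taking as one side an edge from $z$ to $Z$
with $z\in Z$. This side is only translated, so in the lifted triangle
we still have $z\in Z$, and $d_Y(z,Z)\le C$. Therefore
$\pi_{\bar Y}(\bar z)$ is within $C$ of $\Pi_{\bar Y}(\bar Z)$. This
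holds for all $\bar z\in\bar Z$, which proves (P0).

(P1). Lift $\bar x,\bar Y,\bar Z$ to a pairwise minimal triple. Then
use the inequality on triples in $\bZ$ and the previous paragraph.

(P2). Given $\bar x\ne\bar z$, fix a side $\gamma$ joining lifts of
them. For a line $\bar Y$, apply Corollary \ref{lift}(i) to
$\bar x,\bar z,\bar Y$, taking $\gamma$ as one side. If
$d_{\bar Y}(\bar x,\bar z)>9K'$ then $d_Y(x,z)>K'$ in the lifted
triangle, so $Y$ lies on the side from $x$ to $z$. Hence $\bar Y$ is
the image of one of the finitely many vertices of $\gamma$.
\end{proof}

\subsection{Free products and WPD elements}\label{two}

We will need two more facts about projection structures.

\begin{lemma}\label{free}
Suppose that each group $V_\alpha$ has a projection structure with
constant $1$, possibly with no lines. Then the free product of the
$V_\alpha$ has a projection structure with constant $1$ for the union
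of the families of subgroups. If $g=g_1\cdots g_n$ is in normal form
then $\|g\|=\max\|g_j\|$, where $\|g_j\|$ is computed in its factor.
\end{lemma}

\begin{proof}
Let $\rho_\alpha(g)$ be the first syllable of $g$ if this lies in
$V_\alpha$, and $1$ otherwise. For a coset $B=hV_\alpha$ put
$\rho_B(g)=h\rho_\alpha(h^{-1}g)$, which does not depend on $h$. Each
line $Y$ lies in such a coset $B$, and we define
$\pi_Y(g)=\pi_Y(\rho_B(g))$.

For two lines in the same coset, (P0) and (P1) come from the factor.
If $B\ne B'$ then $\rho_B(B')$ is a single point, and every $g$
satisfies $\rho_B(g)=\rho_B(B')$ or $\rho_{B'}(g)=\rho_{B'}(B)$. This
gives (P0) and (P1) for lines in different cosets. Finally,
$\rho_B(1)=\rho_B(g)$ unless $B$ is the coset containing both
$g_1\cdots g_{j-1}$ and $g_1\cdots g_j$ for some $j$, in which case
these are the two values. This gives (P2) and the formula for $\|g\|$.
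\end{proof}

\begin{lemma}\label{AH}
A group with a projection structure for a family of two subgroups
$E_1,E_2$ is acylindrically hyperbolic.
\end{lemma}

\begin{proof}
Fill in each line to a copy of $\mathbb R$. By \cite[Theorems A and
B]{BBF} the group acts on the associated quasi-tree of metric spaces,
which is a quasi-tree. The stabilizer of the line $E_1$ is cyclic, so
by \cite[Proposition 4.20]{BBF} its generator is a loxodromic WPD
element. An element of $E_1\cap E_2$ translates the line $E_1$ and
preserves the bounded set $\pi_{E_1}(E_2)$, so it is trivial. Hence
the group is not virtually cyclic, and \cite[Theorem 1.2]{Os2}
applies.
\end{proof}

\section{Automorphism groups}

We now prove Theorems B and C. We begin with two known facts. The
second is the implication from \cite{FW} mentioned in Section 2.2.

\begin{lemma}\label{start}
Let $H$ be acylindrically hyperbolic.
\begin{enumerate}[(i)]
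\item The quotient of $H$ by its maximal finite normal subgroup has a
  projection structure for a family of four infinite cyclic subgroups.
\item If $H_1$ is an infinite normal subgroup of $H$, then some
  homogeneous quasi-morphism on $H$ does not vanish on $H_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient in (i) is acylindrically hyperbolic and has no nontrivial
finite normal subgroup \cite[Section 5]{Hu}. For both parts we may
replace $H$ by this quotient. Fix a non-elementary acylindrical action
on a hyperbolic Cayley graph. An infinite normal subgroup $H_1$ acts
non-elementarily \cite[Lemma 7.1]{Os2}. The maximal finite subgroup
normalized by $H_1$ is normal in $H$, hence trivial. So by
\cite[Section 5]{Hu}, $H_1$ contains four pairwise non-commensurable
loxodromic elements, each generating its own elementary closure.

The cosets of these cyclic subgroups are uniformly quasi-convex and
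have uniformly bounded nearest point projections to each other. Such
projections satisfy (P0)--(P2); see \cite[Section 4.5]{DGO} or
\cite[Proposition 3.1]{BBF2}. Taking $H_1=H$ gives (i). Each of the
four subgroups is hyperbolically embedded \cite{DGO}, so its
isomorphism with $\Z$ extends to a homogeneous quasi-morphism on $H$
\cite{HO}. This gives (ii).
\end{proof}

\subsection{The presentation}

Start with any finitely generated acylindrically hyperbolic group. By
Lemma \ref{start}(i) it has a quotient $G_0$ with a projection
structure for four subgroups
$\langle a\rangle,\langle b\rangle,\langle e\rangle,\langle f\rangle$.
Write $G_0=\langle S\mid R_0\rangle$, with $S$ finite and containing
$a,b,e,f$.

List all words of length at least $2$ in $S^{\pm1}$ as
$g_1,g_2,\dots$, and let $m_n$ be the length of $g_n$. Let $\tau_n$
generate a cyclic group of order $m_n$, and put
$$Q_0=1,\qquad Q_n=Q_{n-1}\times\langle\tau_n\rangle,\qquad
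Q=\bigcup_nQ_n.$$
Introduce symbols $s_q$ for $s\in S$ and $q\in Q$, with $s_1=s$. We
call $q$ the {\it level} of $s_q$. The group $Q$ acts on words in
these symbols by $q(s_{q'})=s_{qq'}$.

Fix $k=8k_0$. A word $a^{n_1}b^{n_2}\cdots a^{n_{k-1}}b^{n_k}$ is {\it
balanced} if its exponent sums in $a$ and in $b$ are both zero. We
will construct finite sets $R_n$ of words with levels in $Q_n$, so
that the following holds for each $n\ge0$.
\begin{enumerate}
\item[$(*_n)$] The group
  $$G_n=\langle s_q\ (s\in S,\ q\in Q_n)\mid
  q(R_l)\ (q\in Q_n,\ 0\le l\le n)\rangle$$
  has a projection structure for the subgroups
  $\langle a_q\rangle,\langle b_q\rangle,\langle e_q\rangle,
  \langle f_q\rangle$, $q\in Q_n$.
\end{enumerate}
We do not ask for this structure to be $Q_n$-invariant.

Suppose $(*_{n-1})$ holds, and write $m=m_n$, $\tau=\tau_n$. Stage $n$
has two steps.

\medskip\noindent
{\it Step 1: shrink the lines.} Choose $\lambda_n>0$, with
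$\lambda_n\le\lambda_{n-1}$ if $n>1$, and give the generators of all
the cyclic subgroups in $(*_{n-1})$ length $\lambda_n$. If $\lambda_n$
is small enough then the structure on $G_{n-1}$ has constant $1$, and
\begin{equation}\label{small}
\|s_q\|\le1,\qquad\|q(g_n)\|\le1\qquad
\text{for all }s\in S,\ q\in Q_{n-1}.
\end{equation}
Let $G_{n-1}^{(j)}$, for $0\le j<m$, be the copy of $G_{n-1}$ on the
generators with levels in $\tau^jQ_{n-1}$. We transport the shrunken
structure to it by $\tau^j$.

\medskip\noindent
{\it Step 2: choose the relators.} Choose balanced words $v_s$, for
$s\in S$, and $w_1,\dots,w_m$. We require that the absolute values of
all their exponents differ by at least $L_0/\lambda_n$ from zero, from
each other, and from those used at earlier stages. For instance, one
can take the exponents of $a$ and of $b$ in blocks of four of the form
$$Tu,\quad-T(u+1),\quad-T(u+2),\quad T(u+3),$$
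where $T\ge L_0/\lambda_n$ is an integer and $u$ runs through distinct
large multiples of $4$. Put
$$h_n=g_n\,\tau(g_n)\cdots\tau^{m-1}(g_n),\qquad
R_n=\{s_\tau^{-1}v_s\mid s\in S\}\cup\{h_n^{-1}w_1\cdots w_m\}.$$

\begin{lemma}
$(*_n)$ holds.
\end{lemma}

\begin{proof}
The group $G_n$ is the quotient of
$G_{n-1}^{(0)}*\cdots*G_{n-1}^{(m-1)}$ by the words $q(R_n)$,
$q\in Q_n$. Give the free product the structure of Lemma \ref{free}.
Each relator consists of an element $x=s_{q\tau}^{-1}$ or
$x=q(h_n)^{-1}$, followed by at least $k$ letters alternating between
$\langle a_q\rangle$ and $\langle b_q\rangle$. The element $q(h_n)$ is
a product of one element from each factor, so $\|x\|\le1$ in both
cases by \eqref{small}. The letters at level $q$ all come from
$q(R_n)$, so (S2) follows from Step 2. There are finitely many
letters, so Theorem A applies with $J=I$.
\end{proof}

This completes the induction. We define
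$$G=\langle s_q\ (s\in S,\ q\in Q)\mid q(R_l)\ (q\in Q,\ l\ge0)\rangle.$$
The set of relators is invariant, so $Q$ acts on $G$ by automorphisms.
The relators $q(s_{\tau_n}^{-1}v_s)$ express the generators at level
$q\tau_n$ in terms of those at level $q$. Hence $G$ is generated by
$S$, and it is a quotient of $G_0$.

\subsection{There are no invariant quasi-morphisms}

\begin{prop}\label{noqm}
Every $Q$-invariant homogeneous quasi-morphism $\varphi$ on $G$ is
zero.
\end{prop}

\begin{proof}
Let $D$ be the defect. The values of $\varphi$ on the $k$ letters of a
balanced word $w$ add up to zero, so $|\varphi(w)|\le kD$. The
relation $h_n=w_1\cdots w_{m_n}$ then gives
$$|\varphi(h_n)|\le m_n(k+1)D.$$
On the other hand, by invariance,
$$|\varphi(h_n)-m_n\varphi(g_n)|\le m_nD.$$
So $|\varphi(g_n)|\le(k+2)D$. Every element of $G$ is represented by
some $g_n$. Thus $\varphi$ is bounded and homogeneous, and so it is
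zero.
\end{proof}

\begin{remark}
This is one place where it matters that $k_0$ is universal. If the
number of letters in $w_i$ had to grow with the group $G_{n-1}$, the
estimate would say nothing. The other place is the next proof.
\end{remark}

\subsection{$G$ acts on a quasi-tree}

We have no control over the constants in $(*_n)$ as $n$ grows, so we
cannot pass to a limit. Instead we regroup the presentation. The
levels are partitioned into blocks:
$$Q=\{1\}\ \sqcup\ \bigsqcup_{n\ge1}\ \bigsqcup_{0<j<m_n}
\tau_n^jQ_{n-1}.$$
Call the relators $q(R_l)$ {\it visible} if $l\ge1$ and $q\in Q_l$.
The other relators are those in $R_0$, and those in $q(R_l)$ with
$q\in\tau_n^jQ_{n-1}$, $0<j<m_n$ and $l<n$. They are exactly the
defining relators of the factors of
$$V_0=G_0*\mathop{\ast}_{n\ge1}\ \mathop{\ast}_{0<j<m_n}G_{n-1}^{(j)}.$$
So $G$ is the quotient of $V_0$ by the visible relators.

Give $G_0$ the shrunken structure from stage $1$, and $G_{n-1}^{(j)}$
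the one from stage $n$. All these structures have constant $1$, so
Lemma \ref{free} applies to $V_0$. By \eqref{small}, $\|s_q\|\le1$ for
every $s\in S$ and $q\in Q$.

\begin{prop}\label{GAH}
$G$ is acylindrically hyperbolic.
\end{prop}

\begin{proof}
The visible relators do not yet satisfy the hypotheses of Theorem A,
because $\|q(h_n)\|$ may be large in $V_0$. We cut them into pieces,
as in Section \ref{tree}.

Fix $n\ge1$ and $q\in Q_n$, and write $m=m_n$ and $q=\tau_n^iq'$ with
$q'\in Q_{n-1}$. The word $q(h_n)$ is the product of the $m$ words
$\tau_n^j(q'(g_n))$, in cyclic order starting from $j=i$. Single out
the one with $j=0$ and spell it as $t_1\cdots t_m$, where each $t_l$
is a generator or the inverse of one. Then
$$q(h_n)=\alpha\,t_1\cdots t_m\,\beta.$$
Each of $\alpha$ and $\beta$ is a product of elements
$\tau_n^j(q'(g_n))$ with $j\ne0$, and these lie in distinct factors of
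$V_0$. By \eqref{small} and Lemma \ref{free}, $\|\alpha\|\le1$ and
$\|\beta\|\le1$.

Add new generators $u_1,\dots,u_{m-1}$ and replace the relation
$q(h_n)=q(w_1)\cdots q(w_m)$ by the $m$ relations
\begin{equation}\label{cut}
\begin{aligned}
\alpha t_1u_1^{-1}&=q(w_1),\\
u_{l-1}t_lu_l^{-1}&=q(w_l)\qquad(1<l<m),\\
u_{m-1}t_m\beta&=q(w_m).
\end{aligned}
\end{equation}
The first $m-1$ of these define the $u_l$, and the last is then
equivalent to the old relation. So the group does not change. Do this
for all $n$ and all $q\in Q_n$, with different new generators each
time.

Let $V$ be the free product of $V_0$ with the free group on the new
generators. We put no lines in this last factor, so $\|u_l\|=0$. Then
$G=V/\langle\!\langle\cR\rangle\!\rangle$, where $\cR$ consists of the
relators \eqref{cut} and the visible relators
$q(s_{\tau_n}^{-1}v_s)$. Each is an element $x$ with $\|x\|\le2$,
followed by $k$ letters alternating between $\langle a_q\rangle$ and
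$\langle b_q\rangle$.

It remains to check (S2). Let $q\in Q_n\setminus Q_{n-1}$, or let
$q=1$ and $n=1$. The generators $a_q$ and $b_q$ have length
$\lambda_n$ in $V$. The letters at level $q$ come from the stages
$l\ge n$, and each exponent chosen at these stages occurs exactly
once. The absolute value of an exponent from stage $l$ differs from
zero, and from that of every other exponent chosen at stages up to
$l$, by at least $L_0/\lambda_l\ge L_0/\lambda_n$. So (S2) holds.

No letter comes from $\langle e\rangle$ or $\langle f\rangle$. Theorem
A, applied with these two subgroups as $J$, gives a projection
structure on $G$ for their images. Lemma \ref{AH} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems B and C}\label{end}

\begin{proof}[Proof of Theorem C]
The group $G$ is a quotient of the group we started with. Now apply
Propositions \ref{noqm} and \ref{GAH}.
\end{proof}

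\begin{proof}[Proof of Theorem B]
Let $\Gamma$ be any subgroup of $\Aut(G)$ that contains $\Inn(G)$ and
the image of $Q$, for example $\Aut(G)$ itself. The center of an
acylindrically hyperbolic group is finite \cite[Section 7]{Os2}, so
$\Inn(G)$ is an infinite normal subgroup of $\Gamma$.

Suppose that $\Gamma$ is acylindrically hyperbolic. By Lemma
\ref{start}(ii) it has a homogeneous quasi-morphism $\psi$ that does
not vanish on $\Inn(G)$. Let $\iota_g$ denote conjugation by $g$ and
put $\varphi(g)=\psi(\iota_g)$. This is a nonzero homogeneous
quasi-morphism on $G$. For $q\in Q$ we have
$\iota_{q(g)}=q\,\iota_g\,q^{-1}$ in $\Gamma$, and $\psi$ is constant
on conjugacy classes. So $\varphi$ is $Q$-invariant, which contradicts
Proposition \ref{noqm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, Constructing
group actions on quasi-trees and applications to mapping class groups,
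{\it Publ. Math. IH\'ES} 122 (2015).

\bibitem{BBF2} M. Bestvina, K. Bromberg and K. Fujiwara, Proper
actions on finite products of quasi-trees, {\it Ann. H. Lebesgue} 4
(2021).

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto,
Acylindrical actions on projection complexes, {\it Enseign. Math.} 65
(2019).

\bibitem{BF} M. Bestvina and K. Fujiwara, Bounded cohomology of
subgroups of mapping class groups, {\it Geom. Topol.} 6 (2002).

\bibitem{BM} M. Brandenbursky and M. Marcinkowski, Aut-invariant norms
and Aut-invariant quasimorphisms on free and surface groups, {\it
Comment. Math. Helv.} 94 (2019).

\bibitem{CM} M. Clay and J. Mangahas, Hyperbolic quotients of
projection complexes, {\it Groups Geom. Dyn.} 16 (2022).

\bibitem{CMM} M. Clay, J. Mangahas and D. Margalit, Right-angled Artin
groups as normal subgroups of mapping class groups, {\it Compos.
Math.} 157 (2021).

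\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically
embedded subgroups and rotating families in groups acting on
hyperbolic spaces, {\it Mem. Amer. Math. Soc.} 245 (2017).

\bibitem{DHS} F. Dahmani, M. Hagen and A. Sisto, Dehn filling Dehn
twists, {\it Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021).

\bibitem{FW} F. Fournier-Facio and R. Wade, Aut-invariant
quasimorphisms on groups, {\it Trans. Amer. Math. Soc.} 376 (2023).

\bibitem{Ge} A. Genevois, Negative curvature in automorphism groups of
one-ended hyperbolic groups, {\it J. Comb. Algebra} 3 (2019).

\bibitem{Ge2} A. Genevois, Automorphisms of graph products of groups
and acylindrical hyperbolicity, {\it Mem. Amer. Math. Soc.} 301
(2024).

\bibitem{GH} A. Genevois and C. Horbez, Acylindrical hyperbolicity of
automorphism groups of infinitely ended groups, {\it J. Topol.} 14
(2021).

\bibitem{Hu} M. Hull, Small cancellation in acylindrically hyperbolic
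groups, {\it Groups Geom. Dyn.} 10 (2016).

\bibitem{HO} M. Hull and D. Osin, Induced quasicocycles on groups with
hyperbolically embedded subgroups, {\it Algebr. Geom. Topol.} 13
(2013).

\bibitem{MO} A. Minasyan and D. Osin, Acylindrically hyperbolic groups
with exotic properties, {\it J. Algebra} 522 (2019).

\bibitem{Mu} A. Muranov, Finitely generated infinite simple groups of
infinite square width and vanishing stable commutator length, {\it J.
Topol. Anal.} 2 (2010).

\bibitem{Os1} D. Osin, Small cancellations over relatively hyperbolic
groups and embedding theorems, {\it Ann. of Math.} 172 (2010).

\bibitem{Os2} D. Osin, Acylindrically hyperbolic groups, {\it Trans.
Amer. Math. Soc.} 368 (2016).

\bibitem{Ri} E. Rips, Subgroups of small cancellation groups, {\it
Bull. London Math. Soc.} 14 (1982).

\bibitem{SV} I. Soroko and N. Vaskou, Acylindrical hyperbolicity of
automorphism groups and property $R_\infty$ for generalized Higman
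groups, arXiv:2604.27526.

\end{thebibliography}

\end{document}
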